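\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[equation]{Claim}
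\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Singular Fano threefolds over non-closed fields]
{Rationality of singular Fano threefolds of genus 7 and 12 over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a prime Fano threefold of genus $7$ or $12$ with terminal
Gorenstein singularities over a field of characteristic zero is rational
if and only if it has a smooth rational point.
\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $k$ of characteristic zero. Varieties are
geometrically integral, and rationality always means rationality over the ground
field. By a \emph{Fano threefold} we mean a projective threefold $X$ with terminal
Gorenstein singularities and ample anticanonical class. It is called \emph{prime}
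if $\Pic(X_{\bar k})=\ZZ\cdot K_X$. Its \emph{genus} $g$ is defined by
$-K_X^3=2g-2$.

Smooth prime Fano threefolds of genus $7$, $9$, $10$ and $12$ are rational over
$\bar k$. Kuznetsov and Prokhorov determined which of them are rational over $k$.
For $g=9$ and $10$ the answer involves curves of small degree. In the other two
cases it involves only points:

\begin{theorem}[{\cite[Theorem 1.1]{KP}}]\label{thm-KP}
A smooth prime Fano threefold $X$ of genus $7$ or $12$ is rational if and only if
$X(k)\neq\varnothing$.
\end{theorem}

The minimal model program leads to Fano threefolds with terminal singularities, so
one needs such a criterion without the smoothness assumption. Our main result
provides it.

\begin{theorem}\label{thm-main}
Let $X$ be a prime Fano threefold of genus $7$ or $12$ with arbitrary terminal
Gorenstein singularities. The following conditions are equivalent:
\begin{enumerate}
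\item[(i)] $X$ is rational;
\item[(ii)] $X$ is unirational;
\item[(iii)] $X$ has a smooth $k$-point;
\item[(iv)] a resolution of singularities of $X$ has a $k$-point.
\end{enumerate}
\end{theorem}

We make no assumption on the Weil divisor class group. Thus $X$ need not be
$\QQ$-factorial, and it may contain planes. The weaker condition
$X(k)\neq\varnothing$ is no longer sufficient, see Example \ref{example-real}.
Singular threefolds of genus $9$ and $10$ are not treated here.

\begin{corollary}\label{cor-main}
Let $W\to\Gamma$ be a projective morphism from a complex fourfold onto a curve.
Assume that its general fiber is a prime Fano threefold of genus $7$ or $12$,
possibly singular. Then $W$ is birational to $\Gamma\times\PP^3$ over $\Gamma$.
\end{corollary}

For $k=\bar k$ the rationality of $X$ is known. Indeed, $X$ is smoothable
\cite{Na}, and a rationally connected limit of rational threefolds is rational
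\cite{dFF}. The last assertion fails over non-closed fields: a rational quadric can
degenerate to the cone over a quadric surface without points. Kontsevich and
Tschinkel \cite{KT} proved that rationality does specialize under a local condition
on the singularities. This condition holds, for example, if the total space is
smooth and the special fiber has only nodes whose exceptional quadrics have rational
points. Their specialization formula also reduces Theorem \ref{thm-main} to
Theorem \ref{thm-KP} when no singular point of $X$ is defined over $k$
(\S\ref{sect-proof}).

Most of the paper deals with the remaining case, where $X$ has a singular $k$-point
$O$. In \S\ref{sect-def} we show that a general hyperplane section through $O$ is a
limit, over $k$, of tangent hyperplane sections of smooth Fano threefolds. In
\S\ref{sect-link} we pass to the limit in the Sarkisov links centered at the points
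of tangency. This makes $X$ birational to a degeneration of $\PP^3$ or of the
quintic del Pezzo threefold. The rationality of these degenerations is studied in
\S\ref{sect-limits}.

The argument of \S\ref{sect-def} is a variant of Beauville's comparison between
deformations of a Fano threefold and of its K3 section \cite{Be}; see \cite{KLPZ}
for singular threefolds of genus $12$. Birational modifications of degenerating
families, controlled by anticanonical K3 surfaces, have been used in the study of
K-moduli, see e.g. \cite{ADL,LZ}. Over $\CC$, canonical degenerations of $\PP^3$ are
classified in \cite{HP}. We do not use this classification.

\section{Preliminaries}

\noindent\textbf{Standard notation.}
\begin{itemize}
\item $A=-K_X$ is the anticanonical class of a Fano threefold $X$, or its pull-back;
\item $\Omega_X$ is the sheaf of K\"ahler differentials;
\item $T^1_{X,O}$ is the stalk of $\mathscr{E}xt^1(\Omega_X,\OO_X)$ at a point $O$;
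\item $V_5\subset\PP^6$ is a smooth quintic del Pezzo threefold.
\end{itemize}

\noindent\textbf{Convention.}
Geometric assertions are checked over $\bar k$ or, by the Lefschetz principle, over
$\CC$. We say that a variety \emph{has a point birationally} if one of its smooth
projective models has a $k$-point. By the Lang--Nishimura lemma this property does
not depend on the model, and it passes to the target of any dominant rational map.

Recall that terminal Gorenstein threefold singularities are isolated hypersurface
singularities whose general hyperplane section is Du Val \cite{Re}. Fano threefolds
are rationally connected \cite{Zh}.

\begin{theorem}[{\cite[\S4]{P19}}]\label{thm-quadrics}
Let $X$ be a prime Fano threefold of genus $g\ge7$. Then $-K_X$ is very ample and
the image $X\subset\PP^{g+1}$ is an intersection of quadrics.
\end{theorem}

\begin{theorem}[\cite{Na}, \cite{JR}]\label{thm-smoothing}
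Let $X$ be a prime Fano threefold. Then $\Ext^2(\Omega_X,\OO_X)=0$ and $X$ is
smoothable. Any smoothing of $X$ is prime and has the same genus.
\end{theorem}

\begin{theorem}[{\cite[\S5]{KP}}, see also \cite{Ta}]\label{thm-link}
Let $X$ be a smooth prime Fano threefold of genus $7$ or $12$ over a field of
characteristic zero, and let $x$ be a rational point that lies on no geometric line
of $X$. Let $Y\to X$ be the blowup of $x$, with exceptional divisor $E$. Then
$|-K_Y|$ is base point free and contracts only finitely many curves. The flop $Y^+$
of $Y$ is the blowup of a curve $\Gamma$ on a threefold $V$. Here $-K_V=\iota H$,
$H^3=d$, and
\[
\begin{array}{c|c|c|c|c|c}
g&V&\iota&d&\deg\Gamma&\text{transform of $H$ on $Y$}\\ \hline
7&V_5&2&5&12&3A-7E\\
12&\PP^3&4&1&6&A-3E
\end{array}
\]
\end{theorem}

We write $aA-bE$ for the class in the last column. It is determined by the numbers
$-K_Y\cdot H^2=\iota d$ and $K_Y^2\cdot H=\iota^2d-\deg\Gamma$, which are preserved
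by the flop, and by its negativity on the flopping curves.

\begin{theorem}[\cite{SD}]\label{thm-SD}
Let $T$ be a K3 surface with Du Val singularities over an algebraically closed field
of characteristic zero, and let $\tilde T$ be its minimal resolution. Let $h$ be an
ample line bundle on $T$ with $h^2=2r$, where $r=2$ or $5$. Then $h^0(T,h)=r+2$, the
systems $|2h|$ and $|3h|$ are base point free, and one of the following holds.
\begin{enumerate}
\item[(a)] $|h|$ defines a birational morphism onto its image.
\item[(b)] $|h|$ defines a double cover of a surface of degree $r$, and $|2h|$
defines a birational morphism. There is an elliptic pencil $|F|$ on $\tilde T$ with
$h\cdot F=2$.
\item[(c)] There is an elliptic pencil $|F|$ on $\tilde T$ with $h\cdot F=1$. The map
given by $|h|$ is the composition of this pencil with the embedding of $\PP^1$ as a
rational normal curve of degree $r+1$.
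\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S3]{KT}}]\label{thm-KT}
Let $\fX$ be a regular flat projective scheme over $k[[t]]$ whose special fiber is
supported on a simple normal crossing divisor $\sum_{i\in I}D_i$. Put
$D_J=\bigcap_{j\in J}D_j$. In the free abelian group generated by $k$-isomorphism
classes of finitely generated extensions of $k$, the element
\[
\sum_{\varnothing\neq J\subset I}(-1)^{|J|-1}\bigl[D_J\times\mathbb A^{|J|-1}\bigr]
\]
depends only on the birational type of the generic fiber over $k((t))$. Here a
bracket denotes the sum of the classes of the function fields of all components.
\end{theorem}

\begin{lemma}\label{lemma-degree}
Let $W$ be an integral normal projective scheme of dimension $r$ over a field, and
let $D$ be a nef $\QQ$-Cartier $\QQ$-divisor on $W$. Assume that sections
$s_i\in H^0(W,\lfloor w_iD\rfloor)$ define a generically finite map
$\varphi:W\dashrightarrow\PP(w_0,\dots,w_l)$ with image $W'$. Then
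\[
\deg\varphi\cdot\bigl(\OO(1)^r\cdot W'\bigr)\le D^r.
\]
\end{lemma}

\begin{proof}
We may replace $W$ by a model on which $\varphi$ is a morphism. For divisible $m$
the monomials of degree $m$ in the $s_i$ span a subsystem of $|mD|$ with movable
part $M=\varphi^*\OO(m)$. Both $M$ and $mD$ are nef and $mD-M$ is effective. Hence
$M^r\le(mD)^r$.
\end{proof}

\section{Deformations of hyperplane sections}\label{sect-def}

\begin{setup}\label{setup}
Let $X\subset\PP^n$, $n=g+1$, be a prime Fano threefold of genus $g=7$ or $12$. By
the Euler sequence and Kawamata--Viehweg vanishing, $H^1(X,T_{\PP^n}|_X)=0$. Let
$\mathscr N$ be the normal bundle of $X$. The conormal sequence and Theorem
\ref{thm-smoothing} show that $H^1(X,\mathscr N)=0$ and that the map
\begin{equation}\label{eq-KS}
H^0(X,\mathscr N)\longrightarrow\Ext^1(\Omega_X,\OO_X)
\end{equation}
is surjective. Thus the $k$-point $[X]$ has a smooth connected neighborhood $B$ in
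the Hilbert scheme, and the universal family $\fX_B\to B$ is versal at $[X]$. We may
assume that all its fibers have isolated singularities. By Theorem
\ref{thm-smoothing} its general fiber is a smooth prime Fano threefold of genus $g$.
\end{setup}

\begin{notation}\label{notation-S}
From here to the end of \S\ref{sect-limits} we assume that $X$ has a singular
$k$-point $O$. We fix a general hyperplane section $S\ni O$ defined over $k$. It is
a K3 surface with a Du Val singularity at $O$. It is smooth elsewhere and contains
no other singular point of $X$. Let $w$ be its local equation at $O$.
\end{notation}

\begin{lemma}\label{lemma-H1}
The space $H^1(X,\Omega_X)$ is spanned by $c_1(A)$.
\end{lemma}

\begin{proof}
We may assume that $k=\CC$. Let $\mu:W\to X$ be a resolution which is an isomorphism
over the smooth locus. The sheaf $\Omega_X$ is locally free outside a finite set
and has depth at least $2$. Hence it is reflexive and $\Omega_X=\mu_*\Omega_W$. By
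the Leray spectral sequence $H^1(X,\Omega_X)$ embeds into
$H^1(W,\Omega_W)=\Pic(W)\otimes\CC$. A class in the image vanishes over every affine
open subset of $X$, so it has degree zero on all $\mu$-exceptional curves. Since
$X$ has rational singularities, such a class comes from $\Pic(X)\otimes\CC$, see
\cite[12.1.4]{KM92}.
\end{proof}

\begin{lemma}\label{lemma-surj}
The natural map $\Ext^1(\Omega_X,\OO_X)\to T^1_{X,O}/wT^1_{X,O}$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $k=\CC$. Put $\mathscr G=\mathscr Hom(\Omega_X,\OO_S)$. Locally
$\Omega_X$ has projective dimension at most $1$. Hence
$\mathscr Ext^1(\Omega_X,\OO_S)=T^1_{X,O}/wT^1_{X,O}$, and there is an exact sequence
\[
0\to H^1(S,\mathscr G)\to\Ext^1(\Omega_X,\OO_S)\xrightarrow{\ \alpha\ }
T^1_{X,O}/wT^1_{X,O}\to H^2(S,\mathscr G).
\]
Put $S^\circ=S\setminus\{O\}$. By Serre duality the last group is dual to
$\operatorname{Hom}(\mathscr G,\OO_S)=H^0(S^\circ,\Omega_X|_{S^\circ})$. The sheaf
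$\Omega_X|_{S^\circ}$ is an extension of $\Omega_{S^\circ}$ by $\OO_{S^\circ}(-A)$.
Neither of these has sections: $A$ is ample, and a $1$-form on $S^\circ$ extends to
the minimal resolution of $S$, which is a K3 surface. So $\alpha$ is surjective.

The sequence $0\to\omega_X\to\OO_X\to\OO_S\to0$ gives an exact sequence
\[
\Ext^1(\Omega_X,\OO_X)\to\Ext^1(\Omega_X,\OO_S)\xrightarrow{\ \delta\ }
\Ext^2(\Omega_X,\omega_X)=H^1(X,\Omega_X)^\vee .
\]
By Lemma \ref{lemma-H1} the target of $\delta$ is one-dimensional, and $\delta$ is
identified with the product with $c_1(A)$, taking values in
$H^2(S,\OO_S)\simeq H^3(X,\omega_X)$. The wedge product
$\Omega_X\otimes\Omega_X\to\omega_S\simeq\OO_S$ defines a map
$\Omega_X\to\mathscr G$. Let $\theta\in H^1(S,\mathscr G)$ be the image of $c_1(A)$.
Then $\alpha(\theta)=0$, while $\delta(\theta)=c_1(A|_S)^2\neq0$. Therefore $\alpha$
remains surjective on $\ker\delta$, which is the image of $\Ext^1(\Omega_X,\OO_X)$.
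\end{proof}

\begin{proposition}\label{prop-family}
There exist a smooth curve $C$ with a $k$-point $o$, a flat family
$\fX\subset\PP^n\times C$, a section $\sigma:C\to\fX$, and a family of hyperplane
sections $\fS\subset\fX$ with the following properties.
\begin{enumerate}
\item[(i)] $\fX_o=X$, $\fS_o=S$ and $\sigma(o)=O$.
\item[(ii)] Put $K=k(C)$. The generic fiber $X_K$ and its point $x$ defined by
$\sigma$ satisfy the assumptions of Theorem \textup{\ref{thm-link}}.
\item[(iii)] The proper transform of the generic fiber of $\fS$ on the blowup $Y$ of
$x$ is a smooth member of $|-K_Y|$, disjoint from the flopping curves.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N\subset\fX_B\times(\PP^n)^\vee$ be the critical scheme of the universal
hyperplane section. It parametrizes triples $(X',S',p)$, where $S'$ is a hyperplane
section of $X'$ singular at $p$.

\begin{claim}
$N$ is smooth of dimension $\dim B+n-1$ at the $k$-point $(X,S,O)$.
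\end{claim}

Choose affine linear coordinates $z_1,z_2,z_3,w$ at $O$ whose differentials form a
basis of the cotangent space of $X$, where $w=0$ is the hyperplane of $S$. In a
formal neighborhood of $O$ the family $\fX_B$ is given by one equation
$\Phi(z,w;\beta)=0$, $\beta\in B$. Let $f$ be the equation of $X$ obtained from
$\Phi$. Locally $N$ is defined by four equations in a smooth scheme of dimension
$\dim B+n+3$, and we have to show that their differentials are independent.

It is enough to check this after restriction to the subfamily of hyperplanes $w=c$.
There the equations are
\[
\Phi(z,c;\beta)=0,\qquad \partial\Phi(z,c;\beta)/\partial z_i=0\quad(i=1,2,3).
\]
Put $R=k[[z_1,z_2,z_3]]$, with maximal ideal $\mathfrak m$. The four differentials
send a tangent vector $v$ to the class of $\partial_v\Phi$ in $R/\mathfrak m^2$. Let
$J\subset R$ be the ideal generated by the restrictions to $w=0$ of the four partial
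derivatives of $f$. Since $X$ is singular at $O$, we have $J\subset\mathfrak m$ and
$f|_{w=0}\in\mathfrak m^2$. So the directions $z_1,z_2,z_3,c$ give all of
$(J+\mathfrak m^2)/\mathfrak m^2$. By Lemma \ref{lemma-surj} and the surjectivity of
\eqref{eq-KS}, the directions of $B$ give all of
\[
T^1_{X,O}/wT^1_{X,O}=R/(J,\,f|_{w=0}).
\]
Together these directions give all of $R/\mathfrak m^2$. This proves the claim.

Let $N_0$ be the component of $N$ through $(X,S,O)$. Let $\Sigma\subset\fX_B$ be the
set of singular points of fibers. Then $\dim\Sigma\le\dim B-1$, and the fibers of
$N\to\fX_B$ have dimension at most $n-1$. By the claim, $N_0$ does not lie over
$\Sigma$. Over $\fX_B\setminus\Sigma$ the scheme $N$ is the projective bundle of
tangent hyperplanes. Hence $N_0$ is the closure of this bundle.

A general point of a smooth prime Fano threefold lies on no line, and the tangent
hyperplane sections at this point form the system $|-K_Y|$. By Theorem
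\ref{thm-link} and Bertini's theorem, conditions (ii) and (iii) hold on a dense open
subset of $N_0$. Since $k$ is infinite, there is a curve $C\subset N_0$ over $k$
that meets this subset and passes smoothly through $o=(X,S,O)$. We remove its
singular points and pull back the universal objects.
\end{proof}

\section{Degeneration of the Sarkisov link}\label{sect-link}

We keep the notation of Proposition \ref{prop-family} and Theorem \ref{thm-link}.
We shrink $C$ around $o$ whenever necessary. In particular, we assume that $o$ is
the divisor of a function $t$.

\begin{proposition}\label{prop-model}
The threefold $X$ is birational over $k$ to a projective threefold $Z$ with
canonical singularities, equipped with the following data defined over $k$:
\begin{enumerate}
\item[(i)] an ample $\QQ$-Cartier Weil divisor $H$ with $-K_Z\sim\iota H$ and $H^3=d$;
\item[(ii)] a K3 surface $T\in|\iota H|$ with Du Val singularities such that
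$T\cap\Sing Z$ is finite;
\item[(iii)] an ample line bundle $h$ on $T$, with $h^2=\iota d$, which agrees with
$\OO_Z(H)|_T$ outside $\Sing Z$.
\end{enumerate}
For every $m\ge1$ the restriction map $H^0(Z,mH)\to H^0(T,mh)$ is surjective. It is
bijective for $m<\iota$.
\end{proposition}

\begin{proof}
\emph{Step 1: a klt boundary.}
The hyperplanes tangent to $X_K$ at $x$ form a linear system of dimension $n-4>0$.
Its closure is a projective subbundle of $(\PP^n)^\vee\times C$, and $\fS$ is one of
its sections. Having Du Val singularities is an open condition. So another section
gives a family $\fS'$ whose special fiber $S'\neq S$ has Du Val singularities.
By inversion of adjunction \cite[Theorem 5.50]{KM} the pairs $(X,S)$ and $(X,S')$
are plt. Hence $(X,\frac12(S+S'))$ is klt. Put $\Delta=\frac12(\fS+\fS')$. By
inversion of adjunction again, $(\fX,X+\Delta)$ is plt. We also have
$K_\fX+\fS\sim K_\fX+\fS'\sim0$.

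\emph{Step 2: construction of $Z$.}
Let $\fE$ be the divisor over $\fX$ whose generic fiber is $E\subset Y$. Its
discrepancy with respect to $\fX$ is $2$. Both $\fS$ and $\fS'$ are singular along
$\sigma(C)$, so its discrepancy with respect to the klt pair $(\fX,\Delta)$ is at
most $0$. By \cite[Corollary 1.4.3]{BCHM}, over $\bar k$ there is a projective
birational morphism $\pi:\fY\to\fX$ such that $\fY$ is $\QQ$-factorial and $\fE$ is
the only exceptional divisor. The crepant pull-back $\Delta_\fY$ of $\Delta$ is
effective, the pair $(\fY,\Delta_\fY)$ is klt, and $K_\fY+\Delta_\fY\sim_\QQ0$.

The divisor $\fH_\fY=a\pi^*(-K_\fX)-b\fE$ is big over $C$. Choose an effective
$\QQ$-divisor $D\sim_\QQ\fH_\fY$. For a small rational $\epsilon>0$ the pair
$(\fY,\Delta_\fY+\epsilon D)$ is klt and its log canonical class is
$\epsilon\fH_\fY$. By \cite[Theorem 1.2]{BCHM} the section algebra $\mathscr R$ of
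$\fH_\fY$ over $C$ is finitely generated, the variety $\fZ=\Proj_C\mathscr R$ is
normal, and the birational map $\psi:\fY\dashrightarrow\fZ$ extracts no divisors.
The $m$-th component of $\mathscr R$ consists of the sections of $-amK_\fX$ with
$\ord_\fE\ge bm$. Thus $\mathscr R$ and $\fZ$ are defined over $k$.

The generic fiber of $\fZ\to C$ is the threefold $V$ of Theorem \ref{thm-link}. We
may assume that $\fZ$ is smooth over $C\setminus\{o\}$. Since $\fE$ dominates $C$,
the special fiber of $\fY$ is the proper transform of $X$. Since $\psi$ extracts no
divisors, the special fiber $Z$ of $\fZ$ is also the proper transform of $X$, with
multiplicity one. In particular, $Z$ is birational to $X$ over $k$.

Let $\fH\subset\fZ$ be the closure of a hyperplane section of $V$. The divisor
$Z=\dv(t)$ is prime. Hence, after shrinking $C$, a linear equivalence on the generic
fiber extends to $\fZ$. So $\fH\sim\psi_*\fH_\fY$ is $\QQ$-Cartier and ample over
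$C$, and $-K_\fZ\sim\iota\fH$.

\emph{Step 3: singularities.}
Choose rational $4$-forms $\omega$ and $\omega'$ on $\fX$ with divisors $-\fS$ and
$-\fS'$. Neither of them vanishes along $\fE$. Hence their divisors on $\fZ$ have
the form $-\fT$ and $-\fT'$ with $\fT,\fT'\ge0$. The discrepancies of the pairs
$(\fX,X+\Delta)$ and $(\fZ,Z+\frac12(\fT+\fT'))$ are computed by the same
bicanonical form $\omega\otimes\omega'/t^2$. So the second pair is plt. Thus $\fZ$
is klt and $Z$ is normal \cite[Proposition 5.51]{KM}. Since $Z$ is Cartier, $\fZ$ is
smooth along the smooth locus of $Z$. We put $H=\fH|_Z$ and $T=\fT|_Z$. Then (i)
follows from adjunction and flatness.

Let $\omega_0$ be the residue of $\omega/t$. This is a rational $3$-form for the
field $k(X)=k(Z)$. Its divisor on $X$ is $-S$, and its divisor on $Z$ is $-T$. Since
$(X,S)$ is plt, $S$ is the only divisorial valuation at which $\omega_0$ has a pole.
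The divisor $T$ is effective and ample, hence non-zero. Therefore $T$ is the proper
transform of $S$, and all exceptional divisors have non-negative discrepancy with
respect to $(Z,T)$.

It follows that $Z$ is canonical and $T$ is normal. Moreover, $Z$ is smooth at the
generic point of every curve in $T$, by the description of canonical surface pairs
\cite[Theorem 2.29]{Ko}. By adjunction $T$ is klt and $K_T\sim0$. So $T$ has Du Val
singularities. As it is birational to $S$, this proves (ii).

\emph{Step 4: the polarization.}
We use the fact that the sheaf of a $\QQ$-Cartier Weil divisor on a klt variety is
Cohen--Macaulay \cite[Corollary 5.25]{KM}. It shows that $\fT$ is Cohen--Macaulay.
Hence the scheme-theoretic special fiber of $\fT\to C$ is $T$, and $\fT$ has
hypersurface singularities along $T$. The sheaf $\OO_\fZ(\fH)|_\fT$ is invertible
outside the finite set $T\cap\Sing Z$. On a punctured neighborhood of a point of
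this set it is torsion. The link of a three-dimensional hypersurface singularity is
simply connected \cite[Theorem 5.2]{Mi}. So this sheaf extends to a line bundle on
$\fT$. Its restriction $h$ to $T$ satisfies (iii).

The sheaf $\OO_Z(mH)/\OO_Z(mH-T)$ is Cohen--Macaulay on $T$ and agrees with $mh$
outside a finite set. Hence it equals $mh$. For $m\ge1$ we have
$H^1(Z,mH-T)=H^1(Z,K_Z+mH)=0$ by Kawamata--Viehweg vanishing. For $m<\iota$ we have
$H^0(Z,mH-T)=0$. This proves the last two assertions.
\end{proof}

\begin{lemma}\label{lemma-lattice}
If $g=7$, then $(T,h)$ is of type \textup{(a)} in Theorem \textup{\ref{thm-SD}}.
\end{lemma}

\begin{proof}
We may assume that $k=\CC$ and replace $C$ by a small disc. After a finite base
change, $\fS$ and $\fT$ admit simultaneous minimal resolutions $\tilde\fS$ and
$\tilde\fT$, see \cite[Theorem 4.28]{KM}. Over the punctured disc both coincide
with the family of smooth K3 surfaces from Proposition \ref{prop-family}(iii).
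Parallel transport identifies $H^2(\tilde S,\ZZ)$ with $H^2(\tilde T,\ZZ)$, where
$\tilde S$ and $\tilde T$ are the central fibers. The two period maps agree outside
$o$, hence also at $o$. So we can identify $\Pic(\tilde S)$ with $\Pic(\tilde T)$.
This lattice contains the specializations of the classes $A$ and $E$, and
\[
A^2=12,\qquad A\cdot E=0,\qquad E^2=-2.
\]
On $\tilde S$ the class $A$ is the pull-back of the hyperplane class of $S$. On
$\tilde T$ we have $h=3A-7E$, because the general surface of the family is disjoint
from the flopping curves.

Assume that $(T,h)$ is of type (b) or (c). Then there is a class $F$ with $F^2=0$
and $h\cdot F=2$; in case (c) we take twice the elliptic pencil. The equation
$3A\cdot F-7E\cdot F=2$ gives
\[
A\cdot F=3+7j,\qquad E\cdot F=1+3j,\qquad j\in\ZZ.
\]
By the Hodge index theorem the orthogonal complement of $A$ and $E$ is negative
definite. Hence
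\[
0\le(A\cdot F)^2-6(E\cdot F)^2=3+6j-5j^2,
\]
and so $j=0$ or $1$. If $j=0$, put $G=F$. If $j=1$, put $G=A-2E-F$. Then $G^2=0$,
and $A\cdot G$ equals $3$ or $2$, respectively.

By Riemann--Roch $h^0(\tilde S,G)\ge2$. Take a component of a general member of the
movable part of $|G|$. It is not rational, because $\tilde S$ is not uniruled. Its
image in $S$ has degree at most $3$, so it is a plane cubic. By Theorem
\ref{thm-quadrics} the surface $S$ is an intersection of quadrics. Then $S$ contains
the plane of this cubic, a contradiction.
\end{proof}

\section{Degenerations of $\PP^3$ and $V_5$}\label{sect-limits}

In this section $Z$, $H$, $T$ and $h$ are as in Proposition \ref{prop-model}.

\begin{lemma}\label{lemma-finite}
Let $\varphi$ be a rational map from $Z$ which is defined at the generic point of
$T$ and maps $T$ birationally onto its image. Then $\varphi$ is generically finite.
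\end{lemma}

\begin{proof}
Otherwise $Z$ and $T$ have the same image. Then the rationally connected variety $Z$
dominates a K3 surface, which is impossible.
\end{proof}

\begin{proposition}\label{prop-12}
If $g=12$ and $Z$ has a point birationally, then $Z$ is rational.
\end{proposition}

\begin{proof}
We have $H^3=1$, $h^2=4$, and $H^0(Z,mH)=H^0(T,mh)$ for $m=1,2,3$. Let
$x_0,\dots,x_3$ be a basis of $H^0(Z,H)$. Note that every quadratic relation among
the $x_i$ on $T$ also holds on $Z$. We go through the cases of Theorem \ref{thm-SD}.

\emph{Case \textup{(a)}.} By Lemma \ref{lemma-finite} the map
$(x_0:\dots:x_3):Z\dashrightarrow\PP^3$ is dominant. By Lemma \ref{lemma-degree} it
is birational.

\emph{Case \textup{(b)}.} Here $T$ is a double cover of a quadric surface
$Q=\{q=0\}\subset\PP^3$, and $q(x_0,\dots,x_3)=0$ on $Z$. Since $|2h|$ is
birational, there is $y\in H^0(Z,2H)$ such that $y/x_0^2$ generates $k(T)$ over
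$k(Q)$. By Lemma \ref{lemma-finite} the map
\[
(x_0:\dots:x_3:y):Z\dashrightarrow\{q=0\}\subset\PP(1,1,1,1,2)
\]
is dominant. The hypersurface on the right has degree $1$, so the map is birational
by Lemma \ref{lemma-degree}. Thus $Z$ is birational to $Q\times\PP^1$. The surface
$Q$ has a point birationally. So it is either a smooth quadric with a $k$-point or
the cone over a conic with a $k$-point. In both cases $Q$ is rational.

\emph{Case \textup{(c)}.} The image of $T$ in $\PP^3$ is a twisted cubic. This curve
is cut out by quadrics, so it is also the image of $Z$. It has odd degree, hence it
is isomorphic to $\PP^1$ over $k$. So we may assume that $x_i=u^ix_0$ for some
$u\in k(Z)$. Then
\[
\dv(x_0)=3P+G,
\]
where $P$ is the polar divisor of $u$ on $Z$ and $G\ge0$.

Let $T_\eta$ be the generic fiber of the elliptic pencil on $T$. It is a curve of
genus one over $k(u)$, and it lies in the smooth locus of $Z$. The section $x_0$ has
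exactly one zero $p$ on $T_\eta$, and this zero is simple. Hence $\dv(x_0)$ is not
divisible by $3$, that is, $G\neq0$. Since $H$ is ample,
\begin{equation}\label{eq-third}
3H^2\cdot P=H^3-H^2\cdot G<1.
\end{equation}

The systems $|2h|$ and $|3h|$ are base point free. So there are $y\in H^0(Z,2H)$
and $z\in H^0(Z,3H)$ which do not vanish at $p$. The functions $y/x_0^2$ and
$z/x_0^3$ have degrees $2$ and $3$ on $T_\eta$. Therefore they generate $k(T)$ over
$k(u)$. By Lemma \ref{lemma-finite} the map
\[
\varphi=\bigl(u,(x_0:y:z)\bigr):Z\dashrightarrow\PP^1\times\PP(1,2,3)
\]
is dominant. Let $\mu:W\to Z$ be a resolution on which $u$ becomes a morphism. Apply
Lemma \ref{lemma-degree} over $k(u)$ to the generic fiber of $W\to\PP^1$ and to the
restriction $D$ of $\mu^*H$. By the projection formula $D^2=H^2\cdot P$. So
\eqref{eq-third} gives $\frac16\deg\varphi<\frac13$. Thus $\varphi$ is birational
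and $Z$ is rational.
\end{proof}

\begin{proposition}\label{prop-7}
If $g=7$ and $Z$ has a point birationally, then $Z$ is rational.
\end{proposition}

\begin{proof}
We have $H^3=5$ and $h^0(Z,H)=7$. Let $\varphi:Z\dashrightarrow Z'\subset\PP^6$ be
the map given by $|H|$, with image $Z'$. By Lemmas \ref{lemma-lattice} and
\ref{lemma-finite}, $Z'$ is a threefold. It is not contained in a hyperplane, so
$\deg Z'\ge4$. By Lemma \ref{lemma-degree} we have $\deg\varphi\cdot\deg Z'\le5$.
Hence $\varphi$ is birational and $\deg Z'=4$ or $5$.

\emph{Case $\deg Z'=4$.} Then $Z'$ is a variety of minimal degree. Over $\bar k$ it
is either the cone over the Veronese surface or a rational normal scroll, possibly
singular \cite{EH}. In the first case $Z'$ is a cone over a Severi--Brauer surface.
This surface has a $k$-point by our assumption, so $Z'$ is rational. In the second
case $Z'_{\bar k}$ is swept out by a unique pencil of planes, which is therefore
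Galois invariant. Its base is a curve of genus zero over $k$, and this curve has a
$k$-point by our assumption. So $Z'$ is birational to a family of planes in $\PP^6$
parametrized by $\PP^1$, and it is rational.

\emph{Case $\deg Z'=5$.} A general curve section of $Z'$ is an integral
nondegenerate quintic in $\PP^4$, so its arithmetic genus is at most $1$. Assume
first that its geometric genus is $0$. Consider a general linear projection
$Z'\dashrightarrow\PP^2$. Its generic fiber is birational to a curve of genus zero
with a divisor of odd degree. Such a curve is rational, hence so is $Z'$.

Now assume that a general curve section is an elliptic normal quintic. Let $\Sigma$
be the generic member of a general pencil of hyperplane sections of $Z'$. It is a
surface over $k(\PP^1)$ with function field $k(Z')$. An elliptic normal curve is
smooth and arithmetically Gorenstein. Hence $\Sigma$ is normal and Gorenstein, and
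$\omega_\Sigma\simeq\OO_\Sigma(-1)$. By \cite{HW} either $\Sigma$ has Du Val
singularities, or it is geometrically a cone over an elliptic curve.

The latter is impossible. Indeed, let $W\to Z'$ be a resolution and let $M\subset W$
be the preimage of a general hyperplane section. Then $M$ is smooth and
$H^1(W,\OO_W)=H^2(W,\OO_W(-M))=0$. Hence $H^1(M,\OO_M)=0$.

Thus $\Sigma$ is a quintic del Pezzo surface with at worst Du Val singularities.
Such a surface is rational over its field of definition, see \cite{Sw} for the
smooth case and \cite{CT} for the singular one. Therefore $Z'$ is rational.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sect-proof}

We now drop the assumption made in \ref{notation-S}.

\begin{lemma}\label{lemma-no-point}
Let $X$ be as in \textup{\ref{setup}}. Assume that $X(k)\neq\varnothing$ and that
all $k$-points of $X$ are smooth. Then $X$ is rational.
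\end{lemma}

\begin{proof}
Take $P\in X(k)$. The total space $\fX_B$ is smooth at $(P,[X])$. Choose a smooth
curve $C\subset\fX_B$ over $k$ through this point, such that its generic point lies
in a smooth fiber of $\fX_B\to B$. Base change along $C\to B$ gives a family
$\fX\to C$ with special fiber $X$. Its generic fiber is smooth and has a rational
point, so it is rational by Theorem \ref{thm-KP}.

After shrinking $C$, the morphism $\fX\to C$ is smooth outside the finite set
$\Sing X$. Take a resolution $\fX'\to\fX$ which is an isomorphism outside this set
and whose special fiber is supported on a simple normal crossing divisor
$\sum D_i$. Let $D_0$ be the proper transform of $X$. Applying Theorem \ref{thm-KT}
to $\fX'$ and to the constant family with fiber $\PP^3$, we get
\[
[\PP^3]=[D_0]+\sum_{J\neq\varnothing,\,\{0\}}
(-1)^{|J|-1}\bigl[D_J\times\mathbb A^{|J|-1}\bigr].
\]
Every component of a stratum $D_J$ in the last sum maps to a closed point of
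$\Sing X$. So its function field contains the residue field of this point, which is
a non-trivial finite extension of $k$. On the other hand, $k$ is algebraically
closed in $k(\PP^3)$ and in $k(D_0)$. We compare the terms with the latter property
and obtain $[\PP^3]=[D_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm-main}}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear,
since $k$ is infinite. Assume (iv). Then $X(k)\neq\varnothing$. If $X$ has no
singular $k$-point, it is rational by Lemma \ref{lemma-no-point}. Otherwise $X$ is
birational to the threefold $Z$ of Proposition \ref{prop-model}. Then $Z$ has a
point birationally, so it is rational by Propositions \ref{prop-12} and
\ref{prop-7}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor-main}}]
The generic fiber is a prime Fano threefold over $\CC(\Gamma)$. Its resolution is
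rationally connected, so it has a rational point by \cite{GHS}. Now apply Theorem
\ref{thm-main}.
\end{proof}

\begin{example}\label{example-real}
Let $k=\mathbb R$ and let $\Gamma\subset\PP^2$ be the conic without real points. It
is the form of $\PP^1$ given by the involution $z\mapsto-1/\bar z$. This involution
commutes with $z\mapsto z^5$, so we get a real morphism $\Gamma\to\Gamma$ of degree
$5$. Let $\hat X$ be the blowup of its graph in
$\Gamma\times\Gamma\subset\PP^2\times\Gamma$, the blowup being taken on the threefold
$\PP^2\times\Gamma$. The proper transform $R$ of $\Gamma\times\Gamma$ has normal
bundle of bidegree $(-1,-1)$. By \cite[\S7]{P16}, over $\CC$ its contraction is a
prime Fano threefold $X$ of genus $12$ with one node. The contraction is given by
$|-K_{\hat X}+R|$, so it is defined over $\mathbb R$. The node is a real point of
$X$, but $\hat X(\mathbb R)=\varnothing$. Thus $X(\mathbb R)\neq\varnothing$ and $X$
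is not unirational.
\end{example}

\end{document}
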